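\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=3.0cm,right=3.0cm,top=3.7cm,bottom=3.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathfrak{B}}
\newcommand{\Lo}{\mathscr{L}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Sw}{\mathscr{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\DT}{DT}

\begin{document}

\title[Classification of factor codes]{Classification of factor codes on shifts of finite type up to almost isomorphism}
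\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two factor codes from irreducible shifts of finite type onto the same sofic shift $Y$ are called almost isomorphic if there is a conjugacy over $Y$ between the sets of doubly transitive points of their domains. We classify all such codes, finite-to-one or not, up to almost isomorphism. A complete invariant consists of the entropy of the domain and one hidden Markov measure, which for codes of class degree one is the image of the measure of maximal entropy. It follows that almost isomorphism is decidable, and that it is equivalent to measure-theoretic isomorphism over $Y$. As a corollary, a code on a mixing shift of finite type preserves the measure of maximal entropy if and only if it is almost isomorphic to a coordinate projection followed by a finite-to-one code.
\end{abstract}
\maketitle

\section{Introduction}

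Let $\pi$ be a factor code from an irreducible shift of finite type $X$ onto a sofic shift $Y$. If one looks only at doubly transitive points, then such codes are well understood in two extreme cases.
\begin{enumerate}
\item When $Y$ is a single point, $X$ is determined by its entropy and its period. This is the Adler--Marcus theorem \cite{AdlM79}.
\item When $\pi$ is finite-to-one of degree $d$, it is described by the way in which the blocks of $Y$ permute the $d$ points of a typical fiber \cite[\S 9]{LM}. Adler, Kitchens and Marcus \cite{AdlKM85} used these permutations to classify finite-to-one codes between shifts of finite type up to almost conjugacy.
\end{enumerate}

A general code has both features, since its fibers have several pieces and each piece carries entropy. The pieces are the \emph{transition classes} of Allahbakhshi and Quas \cite{AllQ13}, and their number over a typical point is the \emph{class degree}. Allahbakhshi, Hong and Jung \cite{AHJ15} began a structure theory of infinite-to-one codes by showing that transition classes are separated and permuted in the same way as the points of a finite fiber; see also \cite{AHJ15b}. Building on this, Yoo \cite{Yoo18} wrote every factor code as a code of class degree one followed by a finite-to-one code. These results describe how the classes are arranged. They leave open what distinguishes two codes whose classes are arranged alike, and in particular two codes of class degree one.

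In this paper we answer this question by classifying all factor codes onto a given infinite $Y$. We call $\pi:X\to Y$ and $\pi':X'\to Y$ \emph{almost isomorphic} if there is a shift-commuting homeomorphism $\phi$ between the doubly transitive points of $X$ and those of $X'$ such that $\pi'\phi=\pi$. Such a map matches all fully supported ergodic measures on $X$ and $X'$ at once. Let $\mu$ and $\mu'$ be the measures of maximal entropy of $X$ and $X'$. We prove the following analogues of (1) and (2) (see Theorem \ref{thm:main} and Corollary \ref{cor:one}).
\begin{enumerate}
\item[(1$'$)] Two codes of class degree one are almost isomorphic if and only if $h(X)=h(X')$ and $\pi\mu=\pi'\mu'$.
\item[(2$'$)] For arbitrary codes the same is true once $\pi\mu$ is replaced by a \emph{marked measure}, which also records the times at which a point passes over a fixed minimal transition block through a given transition class.
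\end{enumerate}
In both cases $\phi$ and $\phi^{-1}$ can be chosen to have magic words.

The classification has several consequences. Almost isomorphism is decidable (Corollary \ref{cor:decide}). Factor codes are rigid: if $(X,\mu)$ and $(X',\mu')$ are isomorphic over $Y$ as measure-preserving systems, then $\pi$ and $\pi'$ are almost isomorphic. For class degree one, the entropies of the measures of maximal relative entropy determine the code up to almost isomorphism. The codes on mixing shifts of finite type which send the measure of maximal entropy to the measure of maximal entropy, studied in \cite{BoyT84,Wal86}, are precisely the codes almost isomorphic to a projection $\hat X\times Z\to\hat X$ followed by a finite-to-one code (Theorem \ref{thm:product}). We also give a negative answer to the question at the end of \cite{AHJ15} (Example \ref{ex:question}).

The closest earlier work is that of Boyle, Buzzi and G\'omez \cite{BBG06}, who introduced almost isomorphism and proved that mixing strongly positive recurrent Markov shifts of equal entropy are almost isomorphic. We borrow their term and their strategy, which is to present both systems by loops and to delete loops until the two presentations agree. In their setting the loops are counted by length, and periodic orbits show which loops to delete. Here the loops must be matched separately over every block of $Y$. They are therefore counted by series in noncommuting variables, and deletions on the left and on the right have different effects. The main step (Proposition \ref{prop:similar}) shows that two such series with the same growth rates differ by a small factor on each side. The other tools are the splitting technique for Markov chains \cite{AthN78} and the argument of Liv\v sic \cite{Liv72}. Relative isomorphism theorems of a different kind, which concern one pair of measures and hold almost everywhere, are due to Thouvenot \cite{Tho75} and, for finitary maps between relatively finitely dependent processes, to Meyerovitch and Spinka \cite{MeyS22}.

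Our relation differs from the one in \cite{AdlM79,AdlKM85} in two ways. We keep $Y$ fixed, and we do not ask that $\phi$ come from a common extension of finite type (see Question \ref{que:compact}).

\section{Background}

In this section we fix notation and collect what we need about transition classes. A general reference is \cite{LM}.

The alphabet and the set of blocks of a shift space $X$ are denoted by $\A(X)$ and $\B(X)$, and the shift by $\sigma$. We write $\DT(X)$ for the set of \emph{doubly transitive} points, those in which every block of $X$ occurs infinitely often in each direction. It has full measure for every fully supported ergodic measure. A \emph{factor triple} $(X,Y,\pi)$ consists of a shift of finite type $X$ and a factor code $\pi:X\to Y$. \emph{Throughout the paper $X$ is irreducible and $Y$ is infinite.} Objects attached to a second triple $(X',Y,\pi')$ carry a prime.

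\begin{defn}\label{defn:ai}
An \emph{almost isomorphism} from $(X,Y,\pi)$ to $(X',Y,\pi')$ is a homeomorphism $\phi:\DT(X)\to\DT(X')$ with $\phi\sigma=\sigma\phi$ and $\pi'\phi=\pi$. A block $m\in\B(X)$ is a \emph{magic word} for $\phi$ if, whenever $x_{[k,l]}$ begins and ends with $m$, the block $x_{[k,l]}$ determines $\phi(x)_{[k+|m|,\,l-|m|]}$.
\end{defn}

The existence of $\phi$, and of magic words, is not affected by recoding $X$ and $X'$. So we assume that $X$ is the edge shift of an irreducible graph and that $\pi$ is a one-block code. For a word $v$ over $\A(Y)$, a \emph{path over $v$} is a path whose image is $v$. Let $M_v(p,q)$ be the number of paths over $v$ from the vertex $p$ to the vertex $q$. Then $M_{vv'}=M_vM_{v'}$, and $M_v\ne0$ if and only if $v\in\B(Y)$. For a nonnegative matrix $M$, we write $\|M\|$ for the sum of its entries and $\rho(M)$ for its spectral radius. Recall that
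\[
\rho(M)=\lim_n\|M^n\|^{1/n}=\limsup_n\,(\tr M^n)^{1/n}.
\]
Inequalities between matrices are entrywise.

The unique measure of maximal entropy $\mu$ of $X$ is a fully supported ergodic Markov measure, and
\begin{equation}\label{eq:parry}
\mu[\gamma]\asymp e^{-h(X)|\gamma|}\qquad\text{for all paths }\gamma ,
\end{equation}
where $\asymp$ means that the ratio is bounded away from $0$ and $\infty$. Conditioned on a block $\gamma$, the past and the future are independent. The law of the past depends only on the initial vertex of $\gamma$, and the law of the future only on its terminal vertex.

Two preimages $x,\bar x$ of $y\in Y$ lie in the same \emph{transition class} if for each $n$ some preimage of $y$ agrees with $x$ on $(-\infty,n]$ and is right asymptotic to $\bar x$, and the same holds with $x$ and $\bar x$ exchanged. The least number of transition classes over a point of $Y$ is the \emph{class degree} $c_\pi$. For finite-to-one codes it equals the degree \cite{AllQ13}.

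Let $w=w_{[0,l]}\in\B(Y)$ and $0<n<l$. A path $\gamma$ over $w$ is \emph{routable through} an edge $i$ if some path $\bar\gamma$ over $w$ has $\bar\gamma_0=\gamma_0$, $\bar\gamma_n=i$ and $\bar\gamma_l=\gamma_l$. If every path over $w$ is routable through an edge in a set $\T$, then $(w,n,\T)$ is a \emph{transition block}. It is \emph{minimal} if $|\T|$ is as small as possible among all transition blocks of $\pi$. A block of $Y$ which contains a minimal transition block is again one, with the same $\T$.

\begin{thm}\label{thm:known}
Let $(w,n,\T)$ be a minimal transition block of $\pi$.
\begin{enumerate}
\item \cite{AllQ13} We have $|\T|=c_\pi$, and every right transitive point of $Y$ has exactly $c_\pi$ transition classes.
\item \cite[Lemma 4.1]{AHJ15} Each path over $w$ is routable through exactly one element of $\T$. We call this element the \emph{type} of the path.
\item \cite[Theorem 4.4 and Lemma 5.1]{AHJ15} Fix an occurrence of $w$ in a right transitive point $y$. Two preimages of $y$ have the same type over this occurrence if and only if they are in the same transition class.
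\item \cite[Proposition 5.3]{AHJ15} For each $wvw\in\B(Y)$ there is a permutation $\tau_v$ of $\T$ such that, over any occurrence of $wvw$ in a right transitive point, the class of type $i$ over the first $w$ has type $\tau_v(i)$ over the last $w$.
\end{enumerate}
\end{thm}

Let $M^{(i)}_w$ be the matrix which counts the paths over $w$ of type $i$, so that $M_w=\sum_{i\in\T}M_w^{(i)}$. The \emph{support} of a matrix is the set of positions of its nonzero entries.

\begin{lem}\label{lem:types}
Let $i,j\in\T$.
\begin{enumerate}
\item The support of $M_w^{(i)}$ is a rectangle, that is, a product of two sets of vertices.
\item If $u_1wu_2\in\B(Y)$, then $M_{u_1}M_w^{(i)}M_{u_2}\ne0$.
\item $M_w^{(i)}M_vM_w^{(j)}\neq0$ if and only if $wvw\in\B(Y)$ and $j=\tau_v(i)$.
\end{enumerate}
\end{lem}
\begin{proof}
Two paths of type $i$ can be rerouted through $i$ and spliced there. This gives a path of type $i$ from the initial vertex of the first to the terminal vertex of the second, which proves (1). Every block of $Y$ occurs in a right transitive point, and by Theorem \ref{thm:known} every type is taken by some class over that point. This gives (2) and the ``if'' part of (3). For the converse, extend a path over $wvw$ to a right transitive point of $X$ and apply Theorem \ref{thm:known}(4) to its image.
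\end{proof}

A word is \emph{unbordered} if no nonempty proper prefix of it is also a suffix. Distinct occurrences of an unbordered word are disjoint.

\begin{lem}\label{lem:unbordered}
Every $v\in\B(Y)$ is contained in an unbordered block of $Y$.
\end{lem}
\begin{proof}
Choose $v'$ with $vv'v\in\B(Y)$. Since $Y$ is an infinite irreducible sofic shift, $vv'v$ occurs in a periodic point of least period $p\ge|vv'v|$. The lexicographically least $p$-block of this point is a Lyndon word, and so is unbordered \cite[Chapter 5]{Lot83}. Its ends break at most one of the two copies of $v$.
\end{proof}

A \emph{marker} for $\pi$ is an unbordered minimal transition block. By Lemma \ref{lem:unbordered}, any two factor triples over $Y$ have a common marker.

\section{A measurable isomorphism preserves transition classes}

In this section we define the invariants, state the classification theorem, and prove that its conditions are necessary. Fix a common marker $w$ for $(X,Y,\pi)$ and $(X',Y,\pi')$, with sets of types $\T$ and $\T'$.

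\begin{defn}
Let $i\in\T$. Define a code $\pi^{(i)}:X\to(\A(Y)\times\{0,1\})^\Z$ by letting $\pi^{(i)}(x)_k=(\pi(x)_k,1)$ if $x_{[k,k+|w|)}$ is a path over $w$ of type $i$, and $\pi^{(i)}(x)_k=(\pi(x)_k,0)$ otherwise. The \emph{marked measure} of $i$ is $\nu_i=\pi^{(i)}\mu$. The \emph{growth function} of $i$ is defined on all words $v$ over $\A(Y)$ by
\[
\lambda_i(v)=\rho\big(M_w^{(i)}M_v\big).
\]
\end{defn}

The growth function measures the entropy of the paths of type $i$ over the periodic point $(wv)^\infty$. It also detects the permutations, since
\begin{equation}\label{eq:fix}
\lambda_i(v)>0\iff wvw\in\B(Y)\text{ and }\tau_v(i)=i .
\end{equation}
Indeed, by Lemma \ref{lem:types}, the matrix $M_w^{(i)}M_v$ has positive trace if the right side holds, and has square zero if it does not.

\begin{thm}\label{thm:main}
Let $(X,Y,\pi)$ and $(X',Y,\pi')$ be irreducible factor triples with $Y$ infinite, and let $w$ be a common marker. The following are equivalent.
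\begin{enumerate}
\item There is an almost isomorphism $\phi$ such that $\phi$ and $\phi^{-1}$ have magic words.
\item There is an almost isomorphism.
\item There is an isomorphism of measure-preserving systems $\phi:(X,\mu,\sigma)\to(X',\mu',\sigma)$ with $\pi'\phi=\pi$ almost everywhere.
\item $h(X)=h(X')$, and $\nu_i=\nu'_{i'}$ for some $i\in\T$ and $i'\in\T'$.
\item $\lambda_i=\lambda'_{i'}$ for some $i\in\T$ and $i'\in\T'$.
\end{enumerate}
\end{thm}

Clearly (1) implies (2). If $\phi$ is an almost isomorphism, then $\phi\mu$ is an invariant measure on $X'$ of entropy $h(X)$, so $h(X')\ge h(X)$. By symmetry equality holds, and so $\phi\mu=\mu'$. Thus (2) implies (3). The next two propositions show that (3) implies (4) and that (4) implies (5). Sections \ref{sec:renewal}--\ref{sec:construct} prove that (5) implies (1).

\begin{prop}\label{prop:rigid}
Let $\phi$ be as in Theorem \ref{thm:main}(3). Then $h(X)=h(X')$, and there is a bijection $\iota:\T\to\T'$ such that $\pi'^{(\iota(i))}\phi=\pi^{(i)}$ almost everywhere for each $i$. In particular $c_\pi=c_{\pi'}$ and $\nu_i=\nu'_{\iota(i)}$.
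\end{prop}
\begin{proof}
The entropies agree because $\phi$ is an isomorphism. Let $E$ be the set of $x$ with $\pi(x)_{[0,|w|)}=w$, and let $R$ be the first return map to $E$. For almost every $x\in E$, let $t(x)$ be the type of $\phi(x)_{[0,|w|)}$. If $k\ge1$ and $R^kx=\sigma^nx$, then $n\ge k|w|$ and
\[
t(x)=(\tau'_v)^{-1}\big(t(R^kx)\big),\qquad v=\pi(x)_{[|w|,n)} .
\]
Both $n$ and $v$ are functions of $x_{[|w|,\infty)}$. Given $\delta>0$, choose $t_\delta:E\to\T'$ which depends on finitely many coordinates and equals $t$ off a set of measure less than $\delta$. For large $k$, the function $(\tau'_v)^{-1}(t_\delta(R^kx))$ depends only on $x_{[|w|,\infty)}$. Since $R$ preserves $\mu|_E$, it equals $t$ off a set of measure less than $\delta$. Hence $t$ is almost everywhere equal to a function of $x_{[|w|,\infty)}$. Using $R^{-k}$, we see that $t$ is also almost everywhere equal to a function of $x_{(-\infty,0)}$.

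Condition on $x_{[0,|w|)}=\gamma$. The past and the future are then independent, so $t$ is almost surely a constant $t(\gamma)$. Since $t$ is a function of the future, $t(\gamma)$ depends only on the terminal vertex of $\gamma$. Since it is a function of the past, $t(\gamma)$ also depends only on the initial vertex. By Lemma \ref{lem:types}(1), $t(\gamma)=\iota(i)$ is the same for all $\gamma$ of a given type $i$. The same argument for $\phi^{-1}$ shows that $\iota$ is a bijection.
\end{proof}

\begin{prop}
If $h(X)=h(X')$ and $\nu_i=\nu'_{i'}$, then $\lambda_i=\lambda'_{i'}$.
\end{prop}
\begin{proof}
Consider the event that the first component begins with $(wv)^n$ and the second component equals $1$ at $0,|wv|,\dots,(n-1)|wv|$. By \eqref{eq:parry}, its $\nu_i$-measure is comparable to $e^{-h(X)n|wv|}\|(M_w^{(i)}M_v)^n\|$. The corresponding formula holds for $\nu'_{i'}$. Take $n$th roots and let $n\to\infty$.
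\end{proof}

\section{Renewal structure for a factor triple}\label{sec:renewal}

From now until the end of Section \ref{sec:construct} we assume that $\lambda_i=\lambda'_{i'}$. In this section we cut the points of $X$ and $X'$ into loops which can be concatenated freely, in such a way that nearly all loops are short. Each construction is described for $X$ and $i$, and is carried out in the same way for $X'$ and $i'$.

Let $u=u_1wu_2$ be an unbordered block of $Y$, with a distinguished copy of $w$. It will be chosen later. A \emph{mark} is a path over $u$ which has type $i$ over the distinguished $w$. Marks are counted by the matrix
\[
K=M_{u_1}M_w^{(i)}M_{u_2},
\]
which is nonzero by Lemma \ref{lem:types}(2). Let $\R$ be the set of words $b$ such that $\lambda_i(u_2bu_1)>0$, while $\lambda_i(u_2b'u_1)=0$ whenever $b'u$ is a prefix of $b$. This set is the same for $X$ and for $X'$.

\begin{lem}\label{lem:return}
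A word $b$ is in $\R$ if and only if some path over $ubu$ has marks at its two ends and nowhere else. In that case every path over $ubu$ which begins with a mark has this property.
\end{lem}
\begin{proof}
Consider a path which begins with a mark, and a later occurrence of $u$ in its image, separated from the first by a word $b'$. By Lemma \ref{lem:types}(3) and \eqref{eq:fix}, the path has a mark there if and only if $\lambda_i(u_2b'u_1)>0$. It remains to see that $KM_bK\ne0$ when $\lambda_i(u_2bu_1)>0$. The matrices $M_{u_1}M_w^{(i)}$, $M_w^{(i)}M_{u_2bu_1}M_w^{(i)}$ and $M_w^{(i)}M_{u_2}$ are nonzero, so this follows because $M_w^{(i)}$ has rectangular support.
\end{proof}

The next lemma lets us take $K$ close to an integer matrix of rank one. Here $\xi$ is a column vector and $\eta$ is a row vector.

\begin{lem}\label{lem:rankone}
\begin{enumerate}
\item If $\lambda_i(v)\le1$ for all $v$, then for $u=w$ there are vectors $\xi,\eta$ with entries in $\{0,1\}$ such that $K=\xi\eta$.
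\item Suppose that $\lambda_i(v_0)>1$ for some $v_0$, and let $\delta,N>0$. Then $u$ can be chosen so that there are nonnegative integer vectors $\xi,\eta$, all of whose nonzero entries are at least $N$, with
\begin{equation}\label{eq:sandwich}
\xi\eta\le K\le(1+\delta)\,\xi\eta .
\end{equation}
\end{enumerate}
In each case one block $u$ serves for both $X$ and $X'$.
\end{lem}
\begin{proof}
(1) If $K(p,q)\ge2$ and $v$ is the image of a path from $q$ to $p$, then $\lambda_i(v)\ge2$. So $K$ is the indicator of its support, which is a rectangle.

(2) Let $B=M_w^{(i)}M_{v_0}$ and $\lambda=\rho(B)>1$. The support of $B$ is a rectangle $I\times J$, and $H=I\cap J$ is nonempty. In terms of submatrices, $B^n=B_{I,H}(B_{H,H})^{n-2}B_{H,J}$ on $I\times J$, and $B_{H,H}$ is positive with spectral radius $\lambda$. By the Perron--Frobenius theorem there are nonnegative vectors $\xi_*,\eta_*$ with supports $I,J$ such that, for each $\theta>0$ and all large $n$,
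\[
(1-\theta)\lambda^n\xi_*\eta_*\le B^n\le(1+\theta)\lambda^n\xi_*\eta_* .
\]
By Lemma \ref{lem:unbordered} choose an unbordered block $u=u_1(wv_0)^nu_3$, and distinguish the first $w$ in $(wv_0)^n$. Since $\tau_{v_0}(i)=i$, we have $K=M_{u_1}B^nM_{u_3}$. Put
\[
\xi=\big\lfloor(1-\theta)\lambda^{n/2}M_{u_1}\xi_*\big\rfloor,\qquad
\eta=\big\lfloor\lambda^{n/2}\eta_*M_{u_3}\big\rfloor .
\]
Because $M_{u_1}$ and $M_{u_3}$ are nonnegative integer matrices, the nonzero entries of $M_{u_1}\xi_*$ and $\eta_*M_{u_3}$ have a positive lower bound independent of $u$. So for large $n$, rounding down multiplies each nonzero entry by at least $1-\theta$ and leaves it at least $N$. Then $\xi\eta\le K\le(1+\theta)(1-\theta)^{-3}\xi\eta$, which gives \eqref{eq:sandwich} when $\theta$ is small. Since $\lambda'_{i'}(v_0)=\lambda$, we may take $n$ large enough for $X'$ as well.
\end{proof}

Fix $u,\xi,\eta$ as in Lemma \ref{lem:rankone}, with $\delta=0$ in case (1). We now split most marks in two. Attach to each vertex $p$ a set of $\xi(p)$ \emph{left halves} and a set of $\eta(p)$ \emph{right halves}; these are just symbols. For each pair of vertices $p,q$, choose $\xi(p)\eta(q)$ of the marks from $p$ to $q$, call them \emph{regular}, and identify them with the pairs consisting of a left half at $p$ and a right half at $q$. Thus any left half and any right half together form exactly one regular mark. The remaining marks are counted by
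\[
\Delta=K-\xi\eta\le\delta\,\xi\eta .
\]

\begin{defn}
A \emph{loop} is a sequence
\[
(\text{right half},\ \gamma_1,\ m_1,\ \gamma_2,\ \dots,\ m_{k-1},\ \gamma_k,\ \text{left half})
\]
with matching vertices, in which each $\gamma_j$ is a path over some $b_j\in\R$ and each $m_j$ is a mark which is not regular. We regard $\R$ as a countable alphabet, and call the word $b_1\cdots b_k$ the \emph{trace} of the loop. The set of loops is denoted by $\Lo$.
\end{defn}

By Lemma \ref{lem:return}, a point of $X$ with infinitely many regular marks in both directions is the same thing as an arbitrary bi-infinite sequence of loops together with a choice of origin. The traces and the origin determine the image of the point in $Y$.

A \emph{series} is a real function $g$ on the free monoid $\R^*$, and series are multiplied by $(gh)(z)=\sum_{z=z'z''}g(z')h(z'')$. The trace of a finite word of loops is the concatenation of their traces, and the \emph{series of} a set of such words counts its elements by trace. Let $f$ be the series of $\Lo$. Then $S=(1-f)^{-1}$ is the series of $\Lo^*$, and
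\begin{equation}\label{eq:fS}
\begin{aligned}
f(b_1\cdots b_k)&=\eta M_{b_1}\Delta M_{b_2}\cdots\Delta M_{b_k}\xi,\\
S(b_1\cdots b_k)&=\eta M_{b_1}K M_{b_2}\cdots K M_{b_k}\xi .
\end{aligned}
\end{equation}
The \emph{growth rate} of $f$ along a nonempty $z\in\R^*$ is $\limsup_nS(z^n)^{1/n}$.

\begin{defn}\label{defn:flat}
Let $\eps>0$ and $s:\R\to[\eps^{-2},\infty)$, and put $s(b_1\cdots b_k)=s(b_1)\cdots s(b_k)$. A series $f$ with nonnegative integer coefficients and zero constant term is \emph{$\eps$-flat} with respect to $s$ if
\[
|f(b)-s(b)|\le\eps s(b)\quad(b\in\R),\qquad f(z)\le\eps^{|z|}s(z)\quad(|z|\ge2).
\]
\end{defn}

\begin{prop}\label{prop:flat}
Let $0<\eps<1$. The loops of $X$ and $X'$ can be chosen so that $f$ and $f'$ have the same growth rates, and either $f=f'$ or both are $\eps$-flat with respect to the same $s$.
\end{prop}
\begin{proof}
Let $z=b_1\cdots b_k$ and $A=KM_{b_1}\cdots KM_{b_k}$. By \eqref{eq:sandwich} and \eqref{eq:fS}, we have $S(z^n)\le\tr A^n\le(1+\delta)S(z^n)$, so the growth rate along $z$ is $\rho(A)$. Lemma \ref{lem:return} gives $KM_bK=KM_bM_u$ for $b\in\R$. Therefore
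\[
\rho(A)=\lambda_i(u_2b_1ub_2\cdots ub_ku_1),
\]
and the growth rates of $f$ and $f'$ agree. Moreover $f(b)^n\le S(b^n)\le(1+\delta)^nf(b)^n$, so the growth rate along $b$ lies between $f(b)$ and $(1+\delta)f(b)$. Hence
\[
(1+\delta)^{-1}f(b)\le f'(b)\le(1+\delta)f(b).
\]
In case (1) of Lemma \ref{lem:rankone} we have $\delta=0$ and $\Delta=\Delta'=0$, so $f=f'$. In case (2) take $\delta=\eps^2/4$, $N=1/\eps$ and $s(b)=f(b)=\eta M_b\xi$. This number is nonzero because $KM_bK\neq0$, so it is at least $\eps^{-2}$. For $|z|=k\ge2$, formula \eqref{eq:fS} bounds both $f(z)$ and $f'(z)$ by $\delta^{k-1}(1+\delta)^ks(z)\le\eps^ks(z)$.
\end{proof}

\section{Flat series with the same growth rates}\label{sec:series}

This section is the analytic part of the proof, and does not refer to $X$ or $Y$. For a series $g$ we write
\[
\bar g(z)=g(z)/s(z),\qquad |g|_k=\sup_{|z|=k}|\bar g(z)| .
\]
Since $s$ is multiplicative, $\overline{gh}=\bar g\bar h$ and $|gh|_k\le\sum_j|g|_j|h|_{k-j}$.

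\begin{prop}\label{prop:similar}
There are absolute constants $C_0,\eps_0>0$ with the following property. Let $\eps\le\eps_0$, and let $f,f'$ be $\eps$-flat with respect to $s$ and have the same growth rates. Then there are series $P,Q$ with integer coefficients and constant term $1$ such that
\[
S'P=QS\qquad\text{and}\qquad |P|_k,\ |Q|_k\le(C_0\eps)^k\quad(k\ge1),
\]
where $S=(1-f)^{-1}$ and $S'=(1-f')^{-1}$.
\end{prop}

Below, $C$ is an absolute constant which may increase from line to line, and $\eps$ is assumed to be sufficiently small. Factors such as $k$ and $2^k$ are absorbed in $C^k$. We use three times the following fact, which is immediate by induction: if $a_k\ge0$ and
\begin{equation}\label{eq:recursion}
a_k\le At^k+\sum_{j=0}^{k-1}t^{k-j}a_j\ \text{ for all }k\ge0,\quad\text{then}\quad a_k\le A(2t)^k .
\end{equation}

Let $\Omega$ be the set of left-infinite sequences $\omega=\cdots\omega_2\omega_1$ over $\R$. Write $\omega[k]=\omega_k\cdots\omega_1$, and let $L:\Omega\to\Omega$ delete the last letter $\omega_1$. For a real function $\alpha$ on $\Omega$, put $\alpha_k=\alpha+\alpha\circ L+\dots+\alpha\circ L^{k-1}$ and
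\[
\var_0\alpha=\sup|\alpha|,\qquad
\var_k\alpha=\sup\{|\alpha(\omega)-\alpha(\tilde\omega)|:\omega[k]=\tilde\omega[k]\}\quad(k\ge1).
\]
We call $\alpha$ \emph{small} if $\var_k\alpha\le(C\eps)^{k+1}$ for all $k\ge0$. For a nonempty word $z$, we write $z^\infty$ for the point $\cdots zzz$ of $\Omega$.

\begin{lem}\label{lem:alpha}
If $f$ is $\eps$-flat, then there is a small function $\alpha$, with $|\alpha|\le\log2$, such that
\begin{equation}\label{eq:alpha}
\sum_{k\ge1}\bar f(\omega[k])\,e^{\alpha_k(\omega)}=1\qquad(\omega\in\Omega).
\end{equation}
The growth rate of $f$ along $z$ is $s(z)\exp(-\alpha_{|z|}(z^\infty))$.
\end{lem}
\begin{proof}
Equation \eqref{eq:alpha} can be written as
\[
\alpha(\omega)=-\log\Big(\bar f(\omega_1)+\sum_{k\ge2}\bar f(\omega[k])\,e^{\alpha_{k-1}(L\omega)}\Big).
\]
If $|\alpha|\le\log2$, then the argument of the logarithm is within $2\eps$ of $1$. On the set of such functions, the right side defines a self-map with Lipschitz constant at most $C\eps^2$ in the supremum norm. Its fixed point $\alpha$ has $\var_0\alpha\le C\eps$.

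Suppose that $\omega[m]=\tilde\omega[m]$ with $m\ge1$. The terms with $k>m$ sum to at most $(C\eps)^{m+1}$. A term with $2\le k\le m$ differs at $\omega$ and $\tilde\omega$ by at most $2^{k-1}\eps^k\sum_{j=1}^{k-1}\var_{m-j}\alpha$. Hence
\[
\var_m\alpha\le(C\eps)^{m+1}+\sum_{j=1}^{m-1}(C\eps)^j\var_{m-j}\alpha ,
\]
and $\alpha$ is small by \eqref{eq:recursion}.

Let $b_1b_2\cdots=zzz\cdots$ and $\omega^{(n)}=z^\infty b_1\cdots b_n$, and put $a_n=\bar S(b_1\cdots b_n)\exp\alpha_n(\omega^{(n)})$. Then $a_0=1$, and the identity $S=1+Sf$ gives
\[
a_n=\sum_{k=1}^n\bar f(\omega^{(n)}[k])\,e^{\alpha_k(\omega^{(n)})}\,a_{n-k}\qquad(n\ge1).
\]
By \eqref{eq:alpha}, the coefficients on the right have sum between $1-(C\eps)^{n+1}$ and $1$. So $\prod_{l\ge1}(1-(C\eps)^{l+1})\le a_n\le1$ for all $n$. Taking $n$ to be a multiple of $|z|$ gives the growth rate.
\end{proof}

Let $\alpha$ and $\alpha'$ be the functions given by Lemma \ref{lem:alpha} for $f$ and $f'$. Fix a letter $o\in\R$. The next lemma is Liv\v sic's theorem with the bounds that we need.

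\begin{lem}\label{lem:beta}
There is a function $\beta$ such that $\beta-1$ is small and
\begin{equation}\label{eq:beta}
e^{\alpha'_k(\omega)}\beta(L^k\omega)=e^{\alpha_k(\omega)}\beta(\omega)\qquad(\omega\in\Omega,\ k\ge0).
\end{equation}
\end{lem}
\begin{proof}
The function $\psi=\alpha'-\alpha$ is small. Since the growth rates agree, its sum over every periodic orbit of $L$ is zero. In particular $\psi(o^\infty)=0$, so $|\psi(\omega o^n)|\le\var_n\psi$. Put $\chi(\omega)=-\sum_{n\ge1}\psi(\omega o^n)$. Then $\var_k\chi\le\sum_{n\ge1}\var_{k+n}\psi$, so $\chi$ is small.

Let $z=b_1\cdots b_k$, and consider the sum of $\psi$ over the orbit of $(zo^n)^\infty$. Replacing everything before the last period by $o^\infty$ changes each of the $k+n$ terms by at most $\var_n\psi$. Letting $n\to\infty$, we get
\[
\sum_{j=1}^k\psi(o^\infty b_1\cdots b_j)=\chi(o^\infty z).
\]
Hence $\chi(\omega)-\chi(L\omega)=\psi(\omega)$ for every $\omega$ of the form $o^\infty z$. Since the variations tend to zero, this holds for every $\omega\in\Omega$. Take $\beta=e^\chi$.
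\end{proof}

For a series $g$ with $\sum_k2^k|g|_k<\infty$, define a function on $\Omega$ by
\[
\langle g\rangle(\omega)=\sum_{k\ge0}\bar g(\omega[k])\,e^{\alpha'_k(\omega)} .
\]
For two such series $g$ and $h$ we have
\begin{equation}\label{eq:module}
\langle gh\rangle(\omega)=\sum_{k\ge0}\bar h(\omega[k])\,e^{\alpha'_k(\omega)}\,\langle g\rangle(L^k\omega).
\end{equation}
Equation \eqref{eq:alpha} for $f'$ says that $\langle1-f'\rangle=0$. We obtain $P$ by expanding $\beta$ in integer digits.

\begin{lem}\label{lem:digits}
There is a series $P$ with integer coefficients and constant term $1$ such that $\langle P\rangle=\beta$ and $|P|_k\le(C\eps)^k$ for $k\ge1$.
\end{lem}
\begin{proof}
We choose the coefficients by induction on length. Write
\[
t_k(\omega)=\bar P(\omega[k])e^{\alpha'_k(\omega)},\qquad r_k=\beta-1-t_1-\dots-t_k,\qquad d_k=\sup|r_k| .
\]
Thus $d_0\le C\eps$. Given $r_{k-1}$ and a word $z$ of length $k$, choose the integer $P(z)$ so that $|r_k(o^\infty z)|$ is least. Changing $P(z)$ by $1$ changes $t_k(o^\infty z)$ by at most $2^k/s(z)\le2^k\eps^{2k}$. So $|r_k(o^\infty z)|\le(2\eps)^{k+1}$.

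If $\omega[k]=\tilde\omega[k]$ and $1\le j\le k$, then
\[
|\alpha'_j(\omega)-\alpha'_j(\tilde\omega)|\le\sum_{l=0}^{j-1}\var_{k-l}\alpha'\le(C\eps)^{k-j+2},
\]
while $\bar P(\omega[j])=\bar P(\tilde\omega[j])$. It follows that $\var_kt_j\le(C\eps)^{k-j+2}\sup|t_j|$. Comparing $\omega$ with $o^\infty\omega[k]$, we also get
\begin{equation}\label{eq:tk}
\sup|t_k|\le2\big(d_{k-1}+(2\eps)^{k+1}\big).
\end{equation}
The same comparison now gives
\[
d_k\le(2\eps)^{k+1}+\var_k\beta+\sum_{j=1}^k\var_kt_j
\le(C\eps)^{k+1}+\sum_{j=0}^{k-1}(C\eps)^{k-j}d_j .
\]
By \eqref{eq:recursion}, $d_k\le(C\eps)^{k+1}$. So $\langle P\rangle=\beta$, and \eqref{eq:tk} gives $|P|_k\le2^k\sup|t_k|\le(C\eps)^k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:similar}]
Take $P$ from Lemma \ref{lem:digits}, and put $E=P(1-f)$ and $Q=S'E$. Then $Q$ has integer coefficients and constant term $1$, and $QS=S'P$. It remains to bound $Q$.

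Since $|f|_1\le2$ and $|f|_k\le\eps^k$ for $k\ge2$, we have $|E|_m\le(C\eps)^{m-1}$ for $m\ge2$. By \eqref{eq:module}, \eqref{eq:beta} and \eqref{eq:alpha},
\[
\langle E\rangle(\omega)=\beta(\omega)\Big(1-\sum_{k\ge1}\bar f(\omega[k])e^{\alpha_k(\omega)}\Big)=0 .
\]
Let $k\ge1$, and assume by induction that $|Q|_j<\infty$ for $j<k$. Let $Q^{<k}$ be the part of $Q$ on words of length less than $k$, and put
\[
W=E-(1-f')Q^{<k}=(1-f')(Q-Q^{<k}).
\]
The second expression shows that $W$ vanishes on words of length less than $k$ and agrees with $Q$ on words of length $k$. The first shows that $|W|_k<\infty$ and that
\[
|W|_m\le|E|_m+\sum_{j=0}^{k-1}\eps^{m-j}|Q|_j\qquad(m>k);
\]
here $m-j\ge2$, so the large linear term of $f'$ does not appear. By \eqref{eq:module} and $\langle1-f'\rangle=0$, the first expression also gives $\langle W\rangle=0$. Evaluate this identity at a point ending in a given word of length $k$, and divide by $e^{\alpha'_k}$. We obtain
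\[
|Q|_k\le\sum_{m>k}2^{m-k}|W|_m\le(C\eps)^k+\sum_{j=0}^{k-1}(C\eps)^{k-j}|Q|_j .
\]
By \eqref{eq:recursion}, $|Q|_k\le(C\eps)^k$.
\end{proof}

\section{Construction of an almost isomorphism}\label{sec:construct}

In this section we complete the proof of Theorem \ref{thm:main}. We first show that one can multiply $S$ by suitable factors on the left and on the right by gluing loops together. Assume that $f$ is $\eps$-flat with $\eps\le1/10$, so that $s(b)\ge100$.

\begin{defn}
A series $g$ with integer coefficients and zero constant term is \emph{admissible} if
\[
1/6\le\bar g(b)\le1/4\quad(b\in\R),\qquad0\le\bar g(z)\le20^{-|z|}\quad(|z|\ge2).
\]
\end{defn}

\begin{lem}\label{lem:choose}
If $g$ and $\tilde g$ are admissible, then there are sets $\G,\tilde\G$ of nonempty words of loops, with series $g$ and $\tilde g$, such that the following hold.
\begin{enumerate}
\item No word of $\G$ is a proper prefix of another, and in a word of $\G$ each loop after the first is itself a word of $\G$.
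\item No word of $\tilde\G$ is a proper suffix of another, and in a word of $\tilde\G$ each loop before the last is itself a word of $\tilde\G$.
\item No loop is used in both $\G$ and $\tilde\G$, and some loop $c_0$ is used in neither.
\end{enumerate}
\end{lem}
\begin{proof}
For each $b\in\R$, choose disjoint sets $U_b,V_b,W_b$ of loops of trace $b$ with
\[
|U_b|=\lceil s(b)/20\rceil,\qquad|V_b|=\lfloor g(b)/2\rfloor,\qquad|W_b|=\lceil g(b)/2\rceil .
\]
Each has at least $s(b)/20$ elements. Put into $\G$ all the loops of $V_b\cup W_b$. For each $z=b_1\cdots b_k$ with $k\ge2$, also put into $\G$ exactly $g(z)$ of the words in
\[
U_{b_1}V_{b_2}\cdots V_{b_{k-1}}W_{b_k},
\]
a set with at least $20^{-k}s(z)$ elements. Then (1) holds. Build $\tilde\G$ symmetrically from other loops. Altogether we use at most $2(s(b)/4+s(b)/20+1)$ loops of trace $b$. This is less than $0.9\,s(b)\le f(b)$, so the choices are possible and (3) holds.
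\end{proof}

Let $\G,\tilde\G$ satisfy (1)--(3) of Lemma \ref{lem:choose}, and have series $g,\tilde g$. We allow both sets to be empty. A junction between two adjacent loops, in a finite or bi-infinite sequence, is a \emph{cut} if what follows it does not begin with a word of $\G$ and what precedes it does not end with a word of $\tilde\G$. Let $\Sw\subset\Lo^*$ be the set of words with no prefix in $\G$ and no suffix in $\tilde\G$. Let $\D$ be the set of nonempty words of $\Sw$ which contain no cut. Note that $c_0\in\D$, and that the junction in $c_0c_0$ is a cut wherever it occurs.

\begin{lem}\label{lem:cuts}
\begin{enumerate}
\item The word between two cuts of a sequence is in $\Sw$, and a junction inside this word is a cut of the sequence if and only if it is a cut of the word. In particular, the word between two consecutive cuts is in $\D$.
\item In a finite or bi-infinite concatenation of words of $\D$, the cuts are exactly the junctions between these words.
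\item The series $d$ of $\D$ satisfies $(1-d)^{-1}=(1-g)S(1-\tilde g)$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider a junction such that the loop after it is not in $\G$ and the loop before it is not in $\tilde\G$. By (1) and (2) of Lemma \ref{lem:choose}, no occurrence of a word of $\G\cup\tilde\G$ can extend across it. This applies to every cut, which proves (1).

It also applies to the junctions between nonempty words of $\Sw$. So in a concatenation of words of $\D$, every occurrence of a word of $\G\cup\tilde\G$ lies inside one factor. This proves (2), and shows that finite concatenations of words of $\D$ are in $\Sw$. Conversely, if we divide a word of $\Sw$ at its cuts, then for the same reason the pieces are in $\D$. Hence $\Sw$ is freely generated by $\D$, and has series $(1-d)^{-1}$.

On the other hand, the words of $\Lo^*$ with a prefix in $\G$ have series $gS$, since that prefix is unique. Likewise those with a suffix in $\tilde\G$ have series $S\tilde g$. A prefix in $\G$ and a suffix in $\tilde\G$ have no loop in common, so the words with both have series $gS\tilde g$. By inclusion--exclusion, $\Sw$ has series $(1-g)S(1-\tilde g)$.
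\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (5) implies (1)]
Let $\kappa=1/100$. Choose $\eps\le\min(\eps_0,1/10)$ with $C_0\eps\le\kappa/22$, and choose loops by Proposition \ref{prop:flat}. We claim that the sets $\G,\tilde\G$ for $X$ and $\G',\tilde\G'$ for $X'$ can be chosen so that $\D$ and $\D'$ have the same series.

If $f=f'$, take all four sets to be empty. Otherwise let $P,Q$ be given by Proposition \ref{prop:similar}. Their coefficients may have either sign, so we introduce a positive series $F$ which dominates them. It has zero constant term, and
\[
F(b)=\lceil s(b)/5\rceil\quad(b\in\R),\qquad F(z)=\lceil\kappa^{|z|}s(z)\rceil\quad(|z|\ge2).
\]
As $s(b)\ge100$, we have $0.2\le\bar F(b)\le0.21$, and $\kappa^k\le\bar F(z)\le2\kappa^k$ for $|z|=k\ge2$. In particular $|1-F|_j\le21\kappa^j$ for all $j\ge0$. Hence
\[
|(1-F)(Q-1)|_k\le21\sum_{j=1}^k(C_0\eps)^j\kappa^{k-j}\le\kappa^k ,
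\]
and the same bound holds for $(P-1)(1-F)$. It follows that $F$ and the two series
\[
g=F-(1-F)(Q-1),\qquad\tilde g'=F-(P-1)(1-F)
\]
are admissible. Apply Lemma \ref{lem:choose} to the pair $(g,F)$ for $X$ and to the pair $(F,\tilde g')$ for $X'$. Since $1-g=(1-F)Q$ and $1-\tilde g'=P(1-F)$, Lemma \ref{lem:cuts}(3) gives
\[
(1-d)^{-1}=(1-F)\,QS\,(1-F)=(1-F)\,S'P\,(1-F)=(1-d')^{-1}.
\]
This proves the claim. So there is a bijection $\Phi:\D\to\D'$ which preserves traces.

Let $X_*$ be the set of points of $X$ which decompose into a bi-infinite sequence of loops with infinitely many cuts in both directions. Each cut lies at a regular mark. For $x\in X_*$, apply $\Phi$ to every word between consecutive cuts, and keep the coordinates of the cuts fixed. This is possible because $\Phi$ preserves traces, and it gives a point $\phi(x)\in X'$ with $\pi'\phi(x)=\pi(x)$. By Lemma \ref{lem:cuts}, $\phi$ is a shift-commuting bijection from $X_*$ onto $X'_*$, whose inverse is defined in the same way by $\Phi^{-1}$.

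A finite word of loops is \emph{realized} by a path if the path is obtained by completing its two outer halves to regular marks. Let $m$ be a path realizing $c_0c_0$, and let $m'$ be the corresponding path in $X'$. Wherever $m$ occurs, its middle regular mark is a cut. Hence $\DT(X)\subset X_*$. Suppose that $x_{[k,l]}$ begins and ends with $m$. By Lemma \ref{lem:cuts}(1), this block determines the words of $\D$ between the two middle marks, and so it determines $\phi(x)$ between these marks. Therefore $\phi$ is continuous on $\DT(X)$ and has the magic word $m$. The same holds for $\phi^{-1}$ and $m'$.

It remains to show that $\phi(x)$ is doubly transitive when $x$ is; the converse is symmetric. Let $\gamma'\in\B(X')$. By irreducibility, $\gamma'$ lies between two copies of $m'$ in some path. The part of this path between the two middle marks is a concatenation $\Phi(e_1)\cdots\Phi(e_n)$ with $e_j\in\D$. A path realizing $c_0c_0e_1\cdots e_nc_0c_0$ occurs in $x$ infinitely often in each direction. By Lemma \ref{lem:cuts}, at each occurrence $e_1,\dots,e_n$ are consecutive words in the decomposition of $x$ at its cuts. So $\gamma'$ occurs in $\phi(x)$ infinitely often in each direction.
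\end{proof}

\section{Applications and examples}

Let $\nu$ be an invariant measure on $Y$. A \emph{measure of maximal relative entropy} over $\nu$ is an invariant measure on $X$ of greatest entropy among those with image $\nu$. We denote this greatest entropy by $H_\pi(\nu)$. If $\nu$ is ergodic and fully supported, then there is an ergodic measure of maximal relative entropy over $\nu$, and every such measure is fully supported \cite{Yoo11}. Hence a single almost isomorphism matches the ergodic measures of maximal relative entropy of $\pi$ and $\pi'$, over all such $\nu$ at once.

\begin{cor}\label{cor:one}
Let $(X,Y,\pi)$ and $(X',Y,\pi')$ have class degree one. The following are equivalent.
\begin{enumerate}
\item $\pi$ and $\pi'$ are almost isomorphic.
\item $H_\pi(\nu)=H_{\pi'}(\nu)$ for every fully supported ergodic measure $\nu$ on $Y$.
\item $h(X)=h(X')$ and $\pi\mu=\pi'\mu'$.
\end{enumerate}
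\end{cor}
\begin{proof}
We have just seen that (1) implies (2). Assume (2). Then $h(X')\ge H_{\pi'}(\pi\mu)=H_\pi(\pi\mu)=h(X)$, and by symmetry $h(X)=h(X')$. So $\pi\mu$ has a preimage on $X'$ of entropy $h(X')$, which must be $\mu'$. This gives (3). Finally, when there is only one type, the marked measure is obtained from $\pi\mu$ by marking every occurrence of $w$. So (3) implies condition (4) of Theorem \ref{thm:main}.
\end{proof}

\begin{cor}\label{cor:decide}
There is an algorithm which decides whether two irreducible factor triples over $Y$ are almost isomorphic.
\end{cor}
\begin{proof}
Whether $(w,n,\T)$ is a transition block depends only on two relations on $\A(X)$: the pairs of first and last edges of the paths over $w_{[0,n]}$, and of the paths over $w_{[n,|w|)}$. Only finitely many such pairs of relations occur, and they can be listed. So we can compute $c_\pi$ and $c_{\pi'}$, and then find a common marker by search.

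We now test condition (4) of Theorem \ref{thm:main}. The numbers $e^{h(X)}$ and $e^{h(X')}$ are algebraic. Each marked measure is the image of a Markov measure with algebraic parameters under an explicit sliding block code, so its values on cylinders have a computable linear representation over the real algebraic numbers. Two series with linear representations of dimensions $n$ and $n'$ are equal if they agree on all words of length less than $n+n'$ \cite{BerR11}. There are finitely many pairs of types to try.
\end{proof}

The simplest infinite-to-one codes are the projections $\hat X\times Z\to\hat X$. The next theorem recognizes them, up to almost isomorphism and a finite-to-one code, from the image of one measure.

\begin{thm}\label{thm:product}
Let $(X,Y,\pi)$ be a factor triple with $X$ mixing. Then $\pi\mu$ is the measure of maximal entropy of $Y$ if and only if $\pi$ is almost isomorphic to a composition
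\[
\hat X\times Z\longrightarrow\hat X\stackrel{\hat\pi}{\longrightarrow}Y,
\]
where $Z$ is a mixing shift of finite type, the first map is the projection, and $(\hat X,Y,\hat\pi)$ is a finite-to-one irreducible factor triple. In that case $\hat\pi$ can be taken to have degree $c_\pi$.
\end{thm}
\begin{proof}
Such projections and such finite-to-one codes send the measure of maximal entropy to the measure of maximal entropy. So the ``if'' part follows from Theorem \ref{thm:main}.

For the converse, we use the decomposition theorem of \cite{Yoo18}: there is an irreducible sofic shift $\tilde Y$ such that $\pi=\pi_2\pi_1$, where $\pi_1:X\to\tilde Y$ has class degree one and $\pi_2:\tilde Y\to Y$ is finite-to-one of degree $c_\pi$. Since $h(\pi_1\mu)\ge h(\pi\mu)=h(Y)=h(\tilde Y)$, the measure $\pi_1\mu$ is the measure of maximal entropy of $\tilde Y$. Let $\pi_0:\hat X\to\tilde Y$ be the minimal right-resolving presentation, which has degree one. Then $\pi_1\mu$ is also the image of the measure of maximal entropy of $\hat X$, and so $\pi_1\mu[v]\asymp e^{-h(Y)|v|}$ for $v\in\B(\tilde Y)$. Recode $X$ so that $\pi_1$ is one-block, and let $M_v$ refer to $\pi_1$. By \eqref{eq:parry},
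\[
\|M_v\|\asymp\Lambda^{|v|}\quad(v\in\B(\tilde Y)),\qquad\text{where }\Lambda=e^{h(X)-h(Y)} .
\]

We claim that $\Lambda$ is a Perron number. Let $w$ be a marker for $\pi_1$, which has only one type. If $wvw\in\B(\tilde Y)$, then $\rho(M_wM_v)>0$ by \eqref{eq:fix}, and hence $\rho(M_wM_v)=\Lambda^{|wv|}$. As $M_wM_v$ has rectangular support, this is the spectral radius of a positive integer matrix. Since $X$ is mixing, it follows that $\Lambda^k$ is a Perron number for all large $k$. So $\Lambda$ is an algebraic integer. If $\Lambda_1$ is a conjugate of $\Lambda$ with $|\Lambda_1|\ge\Lambda$, then $\Lambda_1^k=\Lambda^k$ for all large $k$, and so $\Lambda_1=\Lambda$. This proves the claim.

By Lind's theorem \cite{Lin84}, there is a mixing shift of finite type $Z$ of entropy $\log\Lambda$. The product $\hat X\times Z$ is irreducible and has entropy $h(X)$. The projection onto $\hat X$ has class degree one because $Z$ is mixing. Since class degree is submultiplicative \cite[Proposition 6.5]{AHJ15}, its composition with $\pi_0$ has class degree one. This composition sends the measure of maximal entropy to $\pi_1\mu$, so by Corollary \ref{cor:one} it is almost isomorphic to $\pi_1$. Take $\hat\pi=\pi_2\pi_0$.
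\end{proof}

The next two examples are codes onto full shifts, given by their matrices. The first shows that almost isomorphism is weaker than conjugacy. The second shows that the invariant depends on the order of the symbols of $Y$.

\begin{ex}
Let $Y=\{0,1\}^\Z$, and let
\[
M_0=\begin{pmatrix}1&1\\0&2\end{pmatrix},\qquad M_1=\begin{pmatrix}2&0\\1&1\end{pmatrix}.
\]
The class degree is one because $M_0M_1$ is positive. Both matrices have all row sums equal to $2$, so $h(X)=\log4$ and $\pi\mu$ is the uniform Bernoulli measure. By Corollary \ref{cor:one}, $\pi$ is almost isomorphic to the projection $Y\times\{0,1\}^\Z\to Y$. The two codes are not conjugate over $Y$, since the first has three fixed points over $0^\infty$ and the second has two.
\end{ex}

\begin{ex}
Let $Y=\{a,b,c\}^\Z$, and let
\[
M_a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
M_b=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
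M_c=\begin{pmatrix}2&0\\0&1\end{pmatrix}.
\]
Let $\pi'$ be given by the transposes of these matrices. Both codes have class degree one, and the polynomial $\det(I-t_aM_a-t_bM_b-t_cM_c)$ is the same for both. However, $\rho(M_{abc})=(5+\sqrt{17})/2$ while $\rho(M'_{abc})=2+\sqrt2$. By \eqref{eq:parry} we have $\pi\mu\neq\pi'\mu'$, so the codes are not almost isomorphic.
\end{ex}

Different types of one code can have different growth functions. This is the reason for the negative answer to \cite[Question 6.6]{AHJ15}. The question is whether, for an ergodic measure $\nu$ and a right transitive $\nu$-generic point $y$, every transition class over $y$ must contain a generic point of some measure of maximal relative entropy over $\nu$.

\begin{ex}\label{ex:question}
Let $X=\{0,1,2\}^\Z$ and $Y=\{0,1\}^\Z$. For $x\in X$ put $x^*_k=\min(x_k,1)$, and let $\pi(x)_k=x^*_k+x^*_{k+1}\bmod2$. The fiber through $x$ consists of two transition classes, namely the points $\bar x$ with $\bar x^*=x^*$ and the points $\bar x$ with $\bar x^*=1-x^*$. Let $\nu=\pi\mu$. The uniform Bernoulli measure $\mu$ is the only measure of maximal relative entropy over $\nu$. If $x$ is $\mu$-generic, then $y=\pi(x)$ is right transitive and $\nu$-generic. In every point of the second class over $y$, the symbol $0$ has frequency $2/3$ rather than $1/3$. So this class contains no $\mu$-generic point.
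\end{ex}

The maps constructed in Section \ref{sec:construct} pass through a system with countably many loops. When $Y$ is a point, the Adler--Marcus theorem provides a common extension of finite type. We do not know whether this is possible in general.

\begin{que}\label{que:compact}
Let $(X,Y,\pi)$ and $(X',Y,\pi')$ be almost isomorphic. Must there be an irreducible shift of finite type $W$, with factor codes $\theta:W\to X$ and $\theta':W\to X'$ of degree one, such that $\pi\theta=\pi'\theta'$?
\end{que}

\end{document}
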